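\documentclass[11pt,a4paper,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{lmodern}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Grd}{G^r_d(C)}
\newcommand{\DeJ}{DJ^{r,d}_{k,N}(\mu_1,\mu_2,C,l)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Dimension theory of de Jonqui\`eres divisors\\ via cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ungureanu's theorem that the divisors with prescribed multiplicities in a general linear series on a general curve form a space of the expected dimension. We degenerate to a rational curve with $g$ cusps, hold the divisor fixed and let the cusps move. The theorem then comes down to one application of the Pl\"ucker formula on the projective line. The proof uses neither limit linear series nor the Brill--Noether theorem, and it treats complete and non-complete series together.
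\end{abstract}

\section{Introduction}

The problem of counting the members of a linear series whose points have assigned multiplicities goes back to the work of de Jonqui\`eres \cite{dJ} on plane curves. Macdonald \cite{Mac} and Mattuck \cite{Mat} interpreted his answer as an intersection number on the symmetric product of the curve. Vainsencher \cite{Va} obtained it as a Chern class, and Rajan \cite{Ra} has recently computed the corresponding classes in families. These numbers count divisors only when the locus in question has the expected dimension. The main theorem of Ungureanu \cite{Un} says that it does for a general complete linear series on a general curve. Our purpose is to give a short proof of that theorem.

We begin with notation. We work over $\mathbb{C}$, and a negative upper bound for the dimension of a set means that the set is empty. Let $C$ be a smooth projective curve of genus $g$ and let $C_d$ be its $d$-th symmetric product. We write $\Grd$ for the variety of linear series $l=(L,V)$ of degree $d\geq 1$ and dimension $r\geq 0$, and we put
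\[ s=g-d+r,\qquad \rho=g-(r+1)s. \]
Fix vectors of positive integers $\mu_1=(a_1,\ldots,a_k)$ and $\mu_2=(d_1,\ldots,d_k)$ with $\sum a_id_i=d$, and set $N=\sum d_i$. A \textit{de Jonqui\`eres divisor} of $l$ is a member of $\p V\subset C_d$ of the form $a_1D_1+\ldots+a_kD_k$ with $D_i\in C_{d_i}$. These divisors form a closed subset $\DeJ$ of $C_d$, of expected dimension $N-d+r$.

\begin{thm}[Dimension theorem]\label{thm:dimension}
Let $C$ be a general curve of genus $g$ and let $l$ be a general point of any irreducible component of $\Grd$. If $N-d+r\geq 0$, then $\DeJ$ is non-empty and of pure dimension $N-d+r$. If $N-d+r<0$, then it is empty.
\end{thm}

For complete series this is Theorem 1.1 of \cite{Un} together with its Corollary 1.2. As we do not assume completeness, the non-existence statement \cite[Theorem 1.5]{Un} is included as well. When $N=d-r$, it follows that the de Jonqui\`eres formula counts a finite set of divisors, each with a positive multiplicity. Reducedness and smoothness, which are the subject of separate statements in \cite{Un}, are not considered here.

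It is convenient to order the points of a divisor. Let $b_1,\ldots,b_N$ be the list in which each $a_i$ is repeated $d_i$ times. For $p=(p_1,\ldots,p_N)\in C^N$, where the points need not be distinct, put
\[ D_p=b_1p_1+\ldots+b_Np_N, \qquad\text{and let}\qquad Z^r(C)=\{p\in C^N \mid \dim|D_p|\geq r\}. \]
Theorem \ref{thm:dimension} follows by a count of parameters from the next statement.

\begin{thm}[Codimension bound]\label{thm:codim}
For a general curve $C$ of genus $g$ we have $\dim Z^r(C)\leq N-rs$.
\end{thm}

When all the $b_i$ equal $1$, this is the upper bound in the Brill--Noether theorem of Griffiths and Harris \cite{GH}, which is thus reproved along the way.

Ungureanu's proof of the dimension theorem is a double induction, on $s$ and on $\rho$. It rests on a theory of de Jonqui\`eres divisors for limit linear series and on the smoothing theorem of Eisenbud and Harris. The work closest to ours is the later proof of Farkas \cite{Fa22}. His theorem implies the upper bounds in both statements above, and it also covers secant loci, which we do not treat. He studies limit linear series on all trees of rational curves with $g$ elliptic tails. A case analysis on the moduli space of pointed rational curves \cite[Proposition 2.2]{Fa08} yields a curve on which the points of the divisor either coincide or lie on a subcurve of small genus. In the second case he constructs a complementary limit series \cite[Lemma 2.1]{Fa08} and applies the pointed Brill--Noether theorem of \cite{EH87} to three limit series.

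We borrow two ideas. The first is to degenerate to a cuspidal rational curve and apply the Pl\"ucker formula on its normalisation. This is due to Eisenbud and Harris \cite{EH83}, and Lemma \ref{lemma:limit} is a form of their description of limits which keeps track of one divisor. The second is due to Farkas \cite{Fa08,Fa22}: many of the $g$ special points should be brought together away from the divisor, and one should then look at a complement to the divisor in the series. Our contribution is to do this with the divisor \textit{fixed}, after expressing the presence of cusps by a closed condition on Wronskians. The possible positions of the cusps then form a closed subset of $\p^g$, and the cusps are made to collide by intersecting it with a linear subspace. No reducible curves, case distinctions or inductions occur.

The plan of the paper is the following. Section \ref{sec:geometry} contains the lower bound and the non-emptiness, which are classical and hold on every curve. In Section \ref{sec:cuspidal} we prove the analogue of Theorem \ref{thm:codim} for cuspidal curves and describe the limits of divisors on them. Both theorems are deduced in Section \ref{sec:proof}.

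\section{De Jonqui\`eres divisors on a smooth curve}\label{sec:geometry}

In this section $C$ is any smooth curve of genus $g$ and $l=(L,V)\in\Grd$ is arbitrary.

\subsection{The space of de Jonqui\`eres divisors as an intersection}

The morphism $\epsilon:C^N\to C_d$, $p\mapsto D_p$, is finite, and
\[ \DeJ=\epsilon(C^N)\cap\p V. \]

\begin{lemma}\label{lemma:lower}
Every irreducible component of $\DeJ$ has dimension at least $N-d+r$.
\end{lemma}
\begin{proof}
We are intersecting irreducible subvarieties of dimensions $N$ and $r$ in the smooth $d$-dimensional variety $C_d$.
\end{proof}

\subsection{Non-emptiness}

As in \cite{Un}, existence comes from the classical de Jonqui\`eres formula \cite[Chapter VIII, \S 5]{ACGH}. It states that for any linear series $\p V'\subset C_d$ of dimension $d-N$, the intersection number $\epsilon_*[C^N]\cdot[\p V']$ is the coefficient of $t_1\cdots t_N$ in
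\begin{equation}\label{eq:dej}
\Bigl(1+\sum b_i^2t_i\Bigr)^{g}\Bigl(1+\sum b_it_i\Bigr)^{N-g}.
\end{equation}

\begin{lemma}\label{lemma:existence}
If $N-d+r\geq 0$, then $\DeJ$ is non-empty.
\end{lemma}
\begin{proof}
Since $0\leq d-N\leq r$, there is a subseries $\p V'\subset\p V$ of dimension $d-N$. With $P=1+\sum b_it_i$ and $Q=\sum b_i(b_i-1)t_i$, the power series \eqref{eq:dej} equals
\[ (P+Q)^gP^{N-g}=\sum_{j=0}^g\binom{g}{j}Q^jP^{N-j}. \]
The terms with $j>N$ contain no monomial of degree $N$. The others are polynomials with non-negative coefficients, and $t_1\cdots t_N$ occurs in $P^N$. Hence the intersection number is positive, and $\epsilon(C^N)$ meets $\p V'$.
\end{proof}

\section{De Jonqui\`eres divisors on cuspidal rational curves}\label{sec:cuspidal}

\subsection{Review of the Pl\"ucker formula}

Let $S_d=H^0(\p^1,\oo(d))$ be the space of binary forms of degree $d$, and let $U\subset S_d$ be a subspace of dimension $u\geq 1$. The Wronskian of a basis of $U$ is a non-zero binary form. Its divisor $R(U)$ depends only on $U$, and $U\mapsto R(U)$ is a morphism on the Grassmannian. If $\nu_0<\ldots<\nu_{u-1}$ are the orders of vanishing of the non-zero elements of $U$ at a point $z\in\p^1$, then
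\begin{equation}\label{eq:pluecker}
\mult_zR(U)=\sum_{i=0}^{u-1}(\nu_i-i),\qquad\qquad \deg R(U)=u(d+1-u).
\end{equation}
This is the Pl\"ucker formula in genus zero; see \cite[Proposition 1.1]{EH83}.

\subsection{Linear series with moving cusps}

We identify the space of effective divisors of degree $g$ on $\p^1$ with $\p^g=\p S_g$.

\begin{defi}
Let $\Gamma\in\p^g$ be a divisor, not necessarily reduced. A subspace $V\subset S_d$ is \textit{$\Gamma$-cuspidal} if
\begin{equation}\label{eq:cuspidal}
R(U)\geq(\dim U-1)\,\Gamma\qquad\text{for every non-zero subspace } U\subset V.
\end{equation}
\end{defi}

For $V$ of fixed dimension, this is a closed condition on the pair $(\Gamma,V)$. Indeed, for each value of $\dim U$, the triples $(\Gamma,V,U)$ violating \eqref{eq:cuspidal} form an open subset of a Grassmann bundle over the space of pairs, and the bundle projection is an open map.

The next lemma is the main point of the paper.

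\begin{lemma}\label{lemma:key}
Let $V\subset S_d$ be $\Gamma$-cuspidal of dimension $r+1$. If $z\in\p^1$ is not a base point of $V$, then $\mult_z\Gamma\leq g-rs$.
\end{lemma}
\begin{proof}
The case $r=0$ is trivial, so let $r\geq 1$. Put $m=\mult_z\Gamma$, choose $\sigma\in V$ with $\sigma(z)\neq 0$, and let $U\subset V$ be the $r$-dimensional space of forms vanishing at $z$. For non-zero $f\in U$, the pencil $\langle\sigma,f\rangle$ has vanishing orders $0$ and $\ord_zf$ at $z$, so \eqref{eq:cuspidal} gives $\ord_zf\geq m+1$. Therefore $\mult_zR(U)\geq r(m+1)$. By \eqref{eq:cuspidal} again, the part of $R(U)$ supported away from $z$ has degree at least $(r-1)(g-m)$. Now \eqref{eq:pluecker} yields
\[ r(d+1-r)\geq r(m+1)+(r-1)(g-m), \]
which rearranges to $m\leq g-r(g-d+r)$.
\end{proof}

The counterpart of $Z^r(C)$ is the set
\[ Z^r(\Gamma)=\{p\in(\p^1)^N \mid D_p\in\p V\text{ for some $\Gamma$-cuspidal $V\subset S_d$ of dimension } r+1\}. \]

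\begin{prop}\label{prop:line}
For general $\Gamma\in\p^g$ we have $\dim Z^r(\Gamma)\leq N-rs$.
\end{prop}
\begin{proof}
Consider the correspondence
\[ J=\{(p,\Gamma)\mid p\in Z^r(\Gamma)\}\subset(\p^1)^N\times\p^g. \]
It is closed, because it is the image of a closed set of triples $(p,\Gamma,V)$ and the Grassmannian is projective. Fix $p$ such that the fibre $J_p\subset\p^g$ is non-empty, let $m=\dim J_p$, and choose a point $z$ outside the support of $D_p$. The divisors $\Gamma\geq mz$ form a linear subspace of codimension $m$ in $\p^g$, so one of them lies in $J_p$. Since $z$ is not a base point of any series containing $D_p$, Lemma \ref{lemma:key} gives $m\leq g-rs$.

Thus $\dim J\leq N+g-rs$, and the fibre of $J$ over a general point of $\p^g$ has dimension at most $N-rs$.
\end{proof}

\subsection{Degeneration to a cuspidal curve}

Now let $\Gamma=c_1+\ldots+c_g$ be reduced. Let $X_\Gamma$ be the integral projective curve of arithmetic genus $g$ obtained from $\p^1$ by making each $c_j$ an ordinary cusp. Its local ring at $c_j$ consists of the functions in $\oo_{\p^1,c_j}$ whose derivative vanishes at $c_j$. The normalisation $\p^1\to X_\Gamma$ is bijective, and we use it to identify zero-cycles on $X_\Gamma$ with divisors on $\p^1$. A rational function then has the same divisor on both curves \cite[Example 1.2.3]{Fu}.

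By a \textit{smoothing} of $X_\Gamma$ we mean a flat projective morphism $\X\to B$ to a smooth connected pointed curve $(B,0)$, such that $\X_0=X_\Gamma$ and $\X_t$ is a smooth curve of genus $g$ for $t\neq 0$. Smoothings exist, as they do for every reduced projective curve with planar singularities \cite[\S 29]{Ha}. The surface $\X$ is Cohen--Macaulay and is smooth away from the $g$ cusps, so it is normal.

In the following lemma the sections may meet each other and may pass through the cusps.

\begin{lemma}\label{lemma:limit}
Let $p=(p_1,\ldots,p_N)$ be sections of a smoothing $\X\to B$ of $X_\Gamma$. If $p(t)\in Z^r(\X_t)$ for all $t\neq 0$, then $p(0)\in Z^r(\Gamma)$.
\end{lemma}
\begin{proof}
Shrink $B$ so that it is affine and the point $0$ is the divisor of a function $\tau$. Consider the Weil divisor $\D=\sum b_i\,p_i(B)$ and the space
\[ M=H^0(\X,\oo_{\X}(\D))=\{f\in\mathbb{C}(\X)^*\mid\dv f+\D\geq 0\}\cup\{0\}. \]
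This is a finitely generated torsion-free $\oo(B)$-module, and by hypothesis its rank is at least $r+1$. The prime divisor $\X_0=\dv\tau$ does not occur in $\D$. Hence restriction to $\X_0$ defines a linear map $M\to\mathbb{C}(\p^1)$, $f\mapsto\bar f$, with kernel $\tau M$. Its image $\overline{M}$ has dimension at least $r+1$ and contains $1$.

For a Weil divisor $\mathscr{E}$ in which $\X_0$ does not occur, let $\mathscr{E}_0$ be the zero-cycle obtained by intersecting $\mathscr{E}$ with the Cartier divisor $\X_0$. If $\mathscr{E}$ is effective, then $\mathscr{E}_0$ is effective with support $\mathscr{E}\cap\X_0$. We have $\D_0=D_{p(0)}$, because $\tau$ has a simple zero on each section. Recall that two Cartier divisors $A$, $A'$ on a surface, whose supports meet in a finite set, satisfy $A\cdot[A']=A'\cdot[A]$ as zero-cycles \cite[Theorem 2.4]{Fu}. Taking $A=\dv\tau$ and $A'=\dv f$ for $f\in M\setminus\tau M$, we get $(\dv f)_0=\dv\bar f$. If $\sigma\in S_d$ is a form with divisor $D_{p(0)}$, it follows that
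\begin{equation}\label{eq:specialise}
\dv(\sigma\bar f)=(\dv f+\D)_0\geq 0.
\end{equation}
Thus $\sigma\overline{M}$ is a subspace of $S_d$. Choose $V\subset\sigma\overline{M}$ of dimension $r+1$ containing $\sigma$. It remains to show that $V$ is $\Gamma$-cuspidal.

We claim that $0$ and $1$ are not both vanishing orders of $V$ at a cusp $c$. Suppose that $\sigma\bar f$ does not vanish at $c$. By \eqref{eq:specialise}, the effective divisor $\dv f+\D$ misses $c$. So for every non-zero $h\in M$ the divisor
\[ \dv(h/f)=(\dv h+\D)-(\dv f+\D) \]
is effective near $c$, and $h/f$ is regular at $c$ because $\X$ is normal. Its restriction $\bar h/\bar f$ lies in $\oo_{X_\Gamma,c}$ and therefore cannot have a simple zero at $c$. The same is then true of $\sigma\bar h$, which proves the claim.

Consequently the vanishing orders at $c$ of any non-zero subspace $U\subset V$ satisfy $\nu_i\geq i+1$ for $i\geq 1$. By \eqref{eq:pluecker} we get $\mult_cR(U)\geq\dim U-1$ at every cusp $c$, which is \eqref{eq:cuspidal}.
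\end{proof}

\section{Proof of the dimension theorem}\label{sec:proof}

\subsection{Step 1: proof of Theorem \ref{thm:codim}}

In a family of smooth curves, the sets $Z^r(C)$ form a closed subset of the $N$-fold fibre product, by semicontinuity of $h^0$. This subset is proper over the base, so $\dim Z^r(C)\leq N-rs$ is an open condition on $C$. Since the moduli space of curves of genus $g$ is irreducible, it is enough to find one curve satisfying it.

Choose a reduced $\Gamma$ for which Proposition \ref{prop:line} holds, and a smoothing $\X\to B$ of $X_\Gamma$. Take an irreducible component of $\bigcup_{t\neq 0}Z^r(\X_t)$ that dominates $B$, and let $W$ be its closure in $\X\times_B\ldots\times_B\X$. As $W$ is irreducible and proper over the smooth curve $B$, all its fibres $W_t$ are non-empty and have the same dimension.

Any point $q\in W_0$ lies on an irreducible curve in $W$ that is not contained in $W_0$. Let $B'$ be the normalisation of this curve. Mark a point of $B'$ over $q$ and delete the other points over $0\in B$. Then $\X\times_BB'\to B'$ is a smoothing of $X_\Gamma$, and the map $B'\to W$ provides $N$ sections to which Lemma \ref{lemma:limit} applies. Hence $q\in Z^r(\Gamma)$. In other words, $W_0$ is contained in the image of $Z^r(\Gamma)$ under $(\p^1)^N\to X_\Gamma^N$, and so
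\[ \dim W_t=\dim W_0\leq\dim Z^r(\Gamma)\leq N-rs. \]
For general $t$, the set $Z^r(\X_t)$ is the union of the fibres $W_t$ of the finitely many dominating components. The curve $\X_t$ therefore satisfies the bound.\qed

\subsection{Step 2: proof of Theorem \ref{thm:dimension}}

Let $C$ be general, so that Theorem \ref{thm:codim} holds for each of the finitely many loci $Z^{r+j}(C)$ with $0\leq j\leq d-r$. Consider the closed subset
\[ I=\{(p,l)\in C^N\times\Grd \mid D_p\text{ belongs to }l\}. \]
We divide $I$ into locally closed pieces $I_j$ according to the value $r+j$ of $\dim|D_p|$. If $I_j$ is non-empty, then $j\geq 0$, and $s+j=h^1(C,\oo_C(D_p))\geq 0$ by Riemann--Roch. The series $l$ containing such a divisor $D_p$ are the $r$-planes through a point of $\p^{r+j}$, and they form a Grassmannian of dimension $rj$. Theorem \ref{thm:codim} gives
\[ \dim I_j\leq N-(r+j)(s+j)+rj=N-rs-j(s+j)\leq N-rs. \]
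Hence
\[ \dim I\leq N-rs=\rho+(N-d+r). \]

On any curve, every irreducible component of $\Grd$ has dimension at least $\rho$, by its determinantal construction \cite[Chapter IV, \S 3]{ACGH}. The fibre of $I$ over a general point $l$ of such a component therefore has dimension at most $N-d+r$, and is empty if this number is negative. The image of this fibre under $\epsilon$ is $\DeJ$, which thus obeys the same bound. Lemmas \ref{lemma:lower} and \ref{lemma:existence} complete the proof.\qed

\end{document}
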